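# Counting pentagons: a short proof of the Funar–Kashaev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar and Kashaev proved that the central extension of the mapping class group arising in quantum Teichmüller theory has class $12\chi+\sum e_i$. We give a short proof that needs no operator computations and no presentation of the mapping class group. Counting flips shows that the anomaly is determined by the number of pentagon relations used. In a surface bundle over a surface, each pentagon gives a 4-simplex contributing $1/12$ to the square of an Euler class. The signature theorem then gives the result. The proof works for any positive number of punctures.

## 1. Introduction

Let $\Sigma=\Sigma^s_{g,r}$ be an oriented surface of genus $g$ with $r$ boundary circles and $s$ punctures. Let $\Gamma$ be its mapping class group, fixing the boundary and each puncture. Permutations of the punctures are treated in §5.

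Kashaev's quantization [Ka1] gives a projective representation of $\Gamma$ involving a constant $\zeta\in\mathbb C^*$, and hence a central extension
$$1\to\mathbb C^*\to\widehat\Gamma\to\Gamma\to1 .$$
A *reduction* of $\widehat\Gamma$ to a subgroup $A'\subset\mathbb C^*$ is a subgroup of $\widehat\Gamma$ that maps onto $\Gamma$ with kernel $A'$. Put
$$z=\zeta^{-6},\qquad A=\langle z\rangle,\qquad \kappa=12\chi+\sum_{i=1}^s e_i\in H^2(\Gamma;\mathbb Z),$$
where $\chi$ is one fourth of the Meyer signature class and $e_i$ is the Euler class of the $i$-th puncture. Write $\kappa_A$ and $\kappa_{\mathbb C^*}$ for the images of $\kappa$ under the coefficient map $1\mapsto z$.

**Theorem.** *Let $g\ge2$, $s\ge1$ and $r\ge0$.*

*(a) The class of $\widehat\Gamma$ is $\kappa_{\mathbb C^*}$.*

*(b) The extension $\widehat\Gamma$ has a reduction to $A$ whose class is $\kappa_A\in H^2(\Gamma;A)$.*

*(c) This reduction is minimal: if $\widehat\Gamma$ reduces to $A'$, then $A\subset A'$.*

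### Previous work

For $s\ge4$ this is the main theorem of Funar and Kashaev [FK]. Kashaev [Ka2] had treated the once-punctured surface of genus three. The proof in [FK] starts from Gervais' presentation of $\Gamma$ [Ge]. It writes Dehn twists as products of flips, lifts the chain, lantern and puncture relations by long operator computations, and then identifies the resulting extension.

Xu [Xu] follows the same method for the Chekhov–Fock quantization. Funar–Sergiescu [FS] and Kim [Ki1] prove analogues for Thompson's group. Kim also records Funar's problem of finding a topological interpretation for surfaces of finite type. I know of no proof of the theorem other than that of [FK].

### What is new

The contribution is the proof, which also removes the hypothesis $s\ge4$. Beyond the construction of the representation and basic algebraic topology, it uses only uniformization, Hirzebruch's signature theorem and, for (c), the lantern relation.

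Section 3 reduces the theorem to a formula for the number of pentagons. That formula is a version of the known relation between the first Witten cycle and $12\kappa_1$, studied by Penner [Pe], Arbarello–Cornalba [AC], Igusa [Ig] and Mondello [Mon]. We do not use their results: §4 proves the formula directly.

Two ideas in §4 have precedents. Flips are regarded as tetrahedra in layered triangulations and, for example, in [FG, Ma]. The orientation cocycle is used to study characteristic classes of surface bundles in [Mor, Ig, BC].

## 2. Definitions

### 2.1. The representation

Mark one point on each boundary circle. Ideal triangulations have these points and the punctures as vertices. A *decorated* ideal triangulation has numbered triangles, each with a marked corner.

We describe a triangle by lifting it to the universal cover and listing its vertices counterclockwise as $(a,b,c)$, with the marked corner $b$ in the middle. There are three kinds of moves:

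- a permutation of the numbers;
- the rotation $\rho_i$, which changes triangle $i$ from $(a,b,c)$ to $(b,c,a)$;
- the flip $\omega_{ij}$, which changes distinct triangles $i=(a,b,c)$, $j=(a,c,d)$ into $i=(a,b,d)$, $j=(b,c,d)$.

Let $X$ be the 2-complex whose vertices are the decorated ideal triangulations and whose oriented edges are the moves. Its 2-cells are the following relations, with moves read from left to right:

- *pentagons:* $\omega_{ij}\,\omega_{ik}\,\omega_{jk}=\omega_{jk}\,\omega_{ij}$;
- *inversions:* $\omega_{ij}\,\rho_i\,\omega_{ji}=(ij)\,\rho_j\,\rho_i$;
- *trivial relations:* $\rho_i^3=1$, the composition law of permutations, commutation of moves on disjoint sets of triangles, and commutation of a permutation with a move after changing its indices.

Each cell is oriented so that its boundary is the left side minus the right side. The group $\Gamma$ acts on $X$, preserving the names of the moves.

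The complex $X$ is connected and simply connected. This is the presentation of Kashaev's groupoid, on which the definition of the representation rests. See [FK, §1.1] for the statement and [Ki2] for a complete proof.

A *semi-symmetric $T$-matrix* is a pair of operators, $\mathsf A$ on a Hilbert space $\mathcal H$ and $T$ on $\mathcal H^{\otimes2}$, satisfying
$$\mathsf A^3=1,\qquad T_{12}T_{13}T_{23}=T_{23}T_{12},\qquad T_{12}\mathsf A_1T_{21}=\zeta\,\mathsf A_1\mathsf A_2P_{(12)},$$
where $P_{(12)}$ exchanges the two factors. We fix any such pair.

Take one tensor factor $\mathcal H$ for each triangle. Assign $\mathsf A_i$ to $\rho_i$, assign $T_{ij}$ to $\omega_{ij}$, and let permutations permute the factors. For an edge path $\gamma$, let $F(\gamma)$ be the ordered product of these operators, using inverses for edges traversed backwards. Then
$$F(\text{boundary of a cell})=\begin{cases}\zeta&\text{for an inversion},\\ 1&\text{otherwise.}\end{cases}\tag{1}$$
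Fix a vertex $\tau$. The extension in the Theorem is
$$\widehat\Gamma=\{(f,\lambda F(\gamma)) : f\in\Gamma,\ \lambda\in\mathbb C^*,\ \gamma\text{ a path from }\tau\text{ to }f\tau\}.$$

### 2.2. The cohomology classes

Every $x\in H_2(\Gamma;\mathbb Z)$ has the form $\theta_*[B]$, where $B$ is a closed oriented surface of genus $m\ge1$ and $\theta$ is a homomorphism
$$\theta:\Lambda=\pi_1B=\Big\langle\alpha_k,\beta_k\ \Big|\ \prod_{k=1}^m[\alpha_k,\beta_k]\Big\rangle\longrightarrow\Gamma .$$
The class $c$ of a central extension of $\Gamma$ is evaluated on $x$ by
$$\langle c,x\rangle=\prod_k[\tilde\alpha_k,\tilde\beta_k],\tag{2}$$
where $\tilde\alpha_k,\tilde\beta_k$ are arbitrary lifts of $\theta(\alpha_k),\theta(\beta_k)$.

The homomorphism $\theta$ determines a smooth $\Sigma$-bundle over $B$, trivial near $\partial\Sigma$. Its pullback to the universal cover $\widetilde B$ is $\widetilde B\times\Sigma$, and deck transformations act on the fibres by their images under $\theta$, up to isotopy.

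Fill in the punctures and cap the boundary circles with discs. This gives a closed oriented 4-manifold $E$, with disjoint sections $D_1,\dots,D_s$ traced out by the punctures. Put $D=\bigcup D_i$.

The class $\chi$ is pulled back from the mapping class group of the closed surface, and $\langle\chi,x\rangle=\frac14\operatorname{sign}E$. The class $e_i$ is that of the extension obtained by replacing the $i$-th puncture by a boundary circle, the right Dehn twist about this circle being the generator of the kernel. It is the Euler class of the cotangent line at the puncture, so $\langle e_i,x\rangle=-D_i\cdot D_i$. Thus
$$\langle\kappa,x\rangle=3\operatorname{sign}E-D\cdot D.\tag{3}$$

## 3. The theorem follows from a count of pentagons

Fix $x=\theta_*[B]$, and tile $\widetilde B$ by the translates of the usual $4m$-gon $Q$. Since $X$ is simply connected, there is a $\theta$-equivariant cellular map $u:\widetilde B\to X$ sending the base vertex to $\tau$. Let $p$ and $n$ be the signed numbers of pentagons and of inversions in the 2-chain $u(Q)$.

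**Proposition (pentagon formula).** $\;p=12\,(3\operatorname{sign}E-D\cdot D)$.

We prove this in §4. First we deduce the Theorem.

**Proof of (a) and (b).** The sides of $Q$ are paired with opposite orientations, so the signed number of flips in $u(\partial Q)$ is zero. The signed number of flips in the boundary of a cell is $3-2=1$ for a pentagon, $2$ for an inversion, and $0$ otherwise. Hence
$$p+2n=0 .$$

Let $\hat c$ be the class of $\widehat\Gamma$. The product of commutators (2) for $\hat c$ is $F(u(\partial Q))$. By (1), the Proposition and (3),
$$\langle\hat c,x\rangle=\zeta^{n}=\zeta^{-p/2}=z^{\langle\kappa,x\rangle}.\tag{4}$$
Since $\mathbb C^*$ is divisible, $H^2(\Gamma;\mathbb C^*)=\operatorname{Hom}(H_2(\Gamma),\mathbb C^*)$. So (4) proves (a).

By (a), $\widehat\Gamma$ is the pushout along $A\subset\mathbb C^*$ of the extension with class $\kappa_A$. It therefore contains that extension, which proves (b). ∎

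**Proof of (c).** If $\widehat\Gamma$ reduces to $A'$, the lifts in (2) can be chosen in the reduction, so all the values (4) lie in $A'$. It suffices to find $x$ with $\langle\kappa,x\rangle=1$.

As $g\ge2$, there is a pair of pants with nonseparating boundary curves $c_1,c_2,c_3$ that contains the first puncture $q$ and no other. Replace $q$ by a boundary circle $d$. Write $t_c$ for the right Dehn twist about $c$. With suitable numbering, the lantern relation reads
$$t_d=\prod_{k=1}^3t_{c'_k}t_{c_k}^{-1},$$
where $c_k$ and $c_k'$ bound in $\Sigma$ an annulus whose only puncture is $q$.

Slide $c_k$ across this annulus to $c'_k$, allowing $q$ to move. Then bring $q$ back within the connected complement of $c'_k$. This gives $f_k\in\Gamma$ that sends $c_k$ to $c'_k$ and becomes trivial when $q$ is forgotten. For lifts $\tilde f_k$ to the surface with boundary $d$, we get
$$t_d=\prod_{k=1}^3[\tilde f_k,t_{c_k}].$$

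So $\theta(\alpha_k)=f_k$, $\theta(\beta_k)=t_{c_k}$ defines a class $x$ with $\langle e_1,x\rangle=1$. After forgetting $q$, the map $\theta$ factors through the free group on the $\beta_k$, so $x$ maps to zero. The classes $\chi,e_2,\dots,e_s$ are pulled back under this forgetful map, so they vanish on $x$. Hence $\langle\kappa,x\rangle=1$. ∎

## 4. Proof of the pentagon formula

We may assume $r=0$. Indeed, glue to each boundary circle a once-punctured monogon, triangulated by one self-folded triangle that takes no part in any move. This changes neither $p$ nor $E$. The $2r$ new sections lie where the bundle is a product, so $D\cdot D$ is also unchanged.

All coefficients in this section are rational.

### Step 1. A complex of ideal simplices

Let $\pi=\pi_1\Sigma$, a free group. Give $\Sigma$ a complete hyperbolic metric of finite area, and let $\mathcal C\subset\partial\mathbb H^2$ be the set of cusps of its universal cover. Lifts of mapping classes act on $\mathcal C$, preserving its cyclic order.

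For $k\ge1$, let $L_k$ be spanned by alternating symbols $[x_0\dots x_k]$ with $x_i\in\mathcal C$. Set $L_0=0$ and use the simplicial boundary. Let $K=L_\pi$ be the complex of coinvariants. Two lifts of a mapping class differ by an element of $\pi$, so $\Gamma$ acts on $K$. We claim that
$$H_3(K)=H_4(K)=0.\tag{5}$$

An element of $\pi$ preserving a finite set of at least two cusps has a power fixing two cusps, and is therefore trivial. So each $L_k$ is a free $\mathbb Q\pi$-module. The full simplex on $\mathcal C$ is contractible, so $\cdots\to L_2\to L_1$ is a free resolution of $L_1/\partial L_2$. Thus $H_k(K)=H_{k-1}(\pi;L_1/\partial L_2)$. This vanishes for $k\ge3$ because $\pi$ is free.

Let $o(x_0,x_1,x_2)$ be the orientation cocycle on $\mathcal C$. It equals $1$ on counterclockwise triples, $-1$ on clockwise triples, and $0$ if two entries agree. Alternating the cup square of $\frac12o$ gives a $\Gamma$-invariant 4-cocycle on $K$:
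$$\nu[x_0\dots x_4]=\frac14\cdot\frac1{120}\sum_{w\in S_5}\operatorname{sgn}(w)\,o(x_{w(0)},x_{w(1)},x_{w(2)})\,o(x_{w(2)},x_{w(3)},x_{w(4)}).$$

Evaluate it on five cusps $0,1,2,3,4$ in counterclockwise order. By cyclic symmetry, the five choices of $w(2)$ contribute equally. For $w(2)=0$, the pairings $12|34$, $13|24$, $14|23$ each give eight terms, with signs $+,-,+$ respectively. Therefore
$$\nu[01234]=\frac14\cdot\frac{5\cdot8}{120}=\frac1{12}.\tag{6}$$

### Step 2. Pentagons are 4-simplices

Define $\Gamma$-equivariant maps $\Phi:C_k(X)\to K_{k+2}$ as follows.

- A vertex goes to the sum of its triangles, oriented counterclockwise.
- A flip, written as in §2.1, goes to $[abcd]$. Other edges go to $0$.
- A pentagon starting from $i=(0,1,2)$, $j=(0,2,3)$, $k=(0,3,4)$ goes to $[01234]$. Other 2-cells go to $0$.

These maps commute with $\partial$. For a flip, this is the identity
$$\partial[abcd]=([abd]+[bcd])-([abc]+[acd]).$$
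For a pentagon, it is the identity
$$\partial[01234]=([0123]+[0134]+[1234])-([0234]+[0124]),$$
whose two brackets list the flips on the two sides of the relation. The two flips of an inversion give $[abcd]+[bcda]=0$. Rotations and permutations do not change the underlying triangles, and the two sides of a trivial relation give the same tetrahedra.

By (6),
$$\nu(\Phi u(Q))=p/12.\tag{7}$$

### Step 3. These simplices compute the fundamental class

Let $M$ be $E$ minus an open tubular neighbourhood of $D$. It is a bundle over $B$ whose fibre $\Sigma_0$ is $\Sigma$ with its cusps truncated. The boundary components of its universal cover $\widetilde M=\widetilde B\times\widetilde\Sigma_0$ are indexed by $\mathcal C$. The group $\pi_1M$ acts on $\mathcal C$ by lifts of mapping classes, and the induced action of $\Lambda=\pi_1M/\pi$ on $K$ is the one given by $\theta$.

Choose a $\pi_1M$-equivariant map of *sets* $\phi:\widetilde M\to\mathcal C$ that sends each boundary point to the index of its component. This is possible because the action on $\widetilde M$ is free. Applying $\phi$ to the vertices of singular simplices gives a $\Lambda$-equivariant chain map
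$$\phi_*:C_*(\widetilde B\times\Sigma_0,\ \widetilde B\times\partial\Sigma_0)\to K_* .$$

The cocycle $\phi^*o$ descends to $M$ and vanishes on $\partial M$. Put
$$\varepsilon=[-\tfrac12\phi^*o]\in H^2(M,\partial M).$$
Alternation of cochains induces the identity on cohomology, so $[\phi^*\nu]=\varepsilon^2$.

Triangulate $M$ so that the preimages of the skeleta of $B$ are subcomplexes, and order its vertices. For a cell $\sigma$ of $\widetilde B$, regard $\sigma\times\Sigma_0$ as the sum of its oriented top-dimensional simplices, and set $\Psi(\sigma)=\phi_*(\sigma\times\Sigma_0)$. This defines a $\Lambda$-equivariant chain map $\Psi:C_k(\widetilde B)\to K_{k+2}$. Since $Q\times\Sigma_0$ projects to the fundamental cycle of $(M,\partial M)$,
$$\nu(\Psi(Q))=\langle\varepsilon^2,[M,\partial M]\rangle.\tag{8}$$

We compare $\Psi$ with $\Phi u$. For a vertex $v$ of $\widetilde B$, the ideal triangulation $u(v)$ cuts the fibre $v\times\Sigma_0$ into hexagons. Subdivide them without adding vertices. The result is a relative fundamental cycle of the fibre with all its vertices on the boundary, and $\phi_*$ sends each hexagon to the corresponding ideal triangle. Hence $\Psi(v)$ is homologous to $\Phi u(v)$.

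Put $\Delta=\Psi-\Phi u$. As $\Lambda$ acts freely on the cells of $\widetilde B$, we can choose equivariant maps $h_0:C_0(\widetilde B)\to K_3$ and $h_1:C_1(\widetilde B)\to K_4$ with
$$\partial h_0=\Delta,\qquad \partial h_1=\Delta-h_0\partial .$$
The first exists by the preceding paragraph, and the second because $H_3(K)=0$.

Then $\Delta(Q)-h_1(\partial Q)$ is a 4-cycle, hence a boundary by (5), so $\nu$ vanishes on it. Also $\nu(h_1(\partial Q))=0$, because $\nu$ is invariant and the sides of $Q$ cancel in pairs modulo $\Lambda$. Thus $\nu(\Delta(Q))=0$, and (7) and (8) give
$$p/12=\langle\varepsilon^2,[M,\partial M]\rangle.\tag{9}$$

### Step 4. The signature theorem

Let $V$ be the vertical tangent bundle of $E$, and let $e$ be its Euler class. We first check, by the classical obstruction argument, that
$$\varepsilon\ \text{ maps to }\ e|_M\ \text{ in }H^2(M).\tag{10}$$

Choose a complex structure on $V$ and uniformize the fibres of $E\setminus D$. The uniformizations vary continuously [AB]. For $y\in\mathcal C$, let $\xi_y$ be the unit vertical vector field on $\widetilde M$ pointing to the cusp $y$. The group $\pi_1M$ permutes these fields as it permutes $\mathcal C$. At each point they are distinct and have the cyclic order of $\mathcal C$.

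Define an invariant unit section of $V$ over the 1-skeleton of $\widetilde M$. At a vertex $v$, take $\xi_{\phi(v)}$. Along an ordered edge $[v_0,v_1]$, turn counterclockwise from $\xi_{\phi(v_0)}$ to $\xi_{\phi(v_1)}$ by less than a full turn.

Consider an ordered triangle with $\phi$-values $x_0,x_1,x_2$. The winding number of the section around it is $1$ if the triple is clockwise or if $x_0=x_2\ne x_1$, and is $0$ otherwise. The obstruction cocycle is therefore
$$\phi^*(-\tfrac12o+\delta\eta),\qquad \eta(x_0,x_1)=\begin{cases}\frac12&x_0\ne x_1,\\0&x_0=x_1.\end{cases}$$
Since $\eta$ is invariant, this proves (10).

Write $[D]\in H^2(E)$ for the Poincaré dual of $D$. The normal bundle of $D$ is $V|_D$, so $e-[D]$ restricts to zero on $D$. It therefore lifts to a class
$$\varepsilon'\in H^2(E,D)=H^2(M,\partial M).$$
This class also maps to $e|_M$ in $H^2(M)$. A product of two relative classes vanishes if one factor maps to zero in absolute cohomology. So (10) gives $(\varepsilon-\varepsilon')(\varepsilon+\varepsilon')=0$, and
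$$\langle\varepsilon^2,[M,\partial M]\rangle=\langle(e-[D])^2,[E]\rangle=\langle e^2,[E]\rangle-D\cdot D.$$

Finally, $TE$ is the sum of $V$ and the pullback of $TB$, so its first Pontryagin class is $e^2$. Hirzebruch's theorem gives $\langle e^2,[E]\rangle=3\operatorname{sign}E$. Together with (9), this proves the Proposition and completes the proof of the Theorem. ∎

## 5. Complements

### 5.1. Permuting the punctures

The Theorem also holds for the group that may permute the punctures. There $\sum e_i$ means the Euler class of the tensor product of the cotangent lines at the punctures. The surface $D$ is now an $s$-sheeted covering of $B$, and (3) still holds. The proofs of (a), (b) and the Proposition are unchanged. The class $x$ constructed for (c) comes from the pure subgroup and still satisfies $\langle\kappa,x\rangle=1$.

### 5.2. The reduction used by Funar and Kashaev

In genus two, a reduction to $A$ need not be unique. We therefore check that the particular reduction used in [FK] has class $\kappa_A$, including its torsion part. Here $\Gamma$ is again the pure group, and we assume $s\ge2$ if $g=2$. This covers every case in [FK].

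We use two standard facts.

- $H_1(\Gamma)=0$ for $g\ge3$. For $g=2$, it is $\mathbb Z/10$, generated by any nonseparating twist. This holds for all $r,s\ge0$ [Ko, §5].
- The class $\chi$ is compatible with inclusions of subsurfaces. This fixes its meaning in genus two, where it is torsion.

Give each rotation weight $2$, each odd permutation weight $3$, and every other move weight $0$. Let $\mu(\gamma)\in\mathbb Z/6$ be the signed total weight of a path. The boundary of an inversion has weight $2-(3+2+2)\equiv1$, and every other cell boundary has weight $0$. By (1), a loop $\gamma$ therefore has $F(\gamma)=\zeta^n$ for some integer $n\equiv\mu(\gamma)$. Consequently
$$\widetilde\Gamma=\{(f,\zeta^kF(\gamma)) : \gamma\text{ a path from }\tau\text{ to }f\tau,\quad k+\mu(\gamma)\equiv0\bmod 6\}\tag{11}$$
is a reduction to $A$. Changing $\tau$ only conjugates the operators.

The group in [FK] is generated by $z$ and lifts of twists of the form $\zeta^{-6}UT_{ij}^{-1}U^{-1}$, where $U$ is the operator of a path. These lie in (11), so the two reductions coincide.

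Let $c\in H^2(\Gamma;A)$ be the class of $\widetilde\Gamma$. By (4), $c-\kappa_A$ vanishes on $H_2(\Gamma)$, so it lies in $\operatorname{Ext}(H_1(\Gamma),A)$. For $g\ge3$ this group is zero, and $c=\kappa_A$.

For $g=2$, choose a simple loop based at a puncture that cuts off a genus-two subsurface $\Sigma'$ with one boundary circle and no interior punctures. Let $\Gamma'$ be its mapping class group. The complement contains another puncture, so it has an ideal triangulation, which we keep fixed. The pullback of $\widetilde\Gamma$ to $\Gamma'$ is then the extension defined by (11) on $\Sigma'$ itself.

That extension is also obtained by embedding $\Sigma'$ in a once-punctured surface of genus three. In both embeddings the Euler classes restrict to zero on $\Gamma'$. By the genus-three case, $c$ restricts to $12\chi$, so $c-\kappa_A$ restricts to zero. Since $H_1(\Gamma')\to H_1(\Gamma)$ is an isomorphism, restriction is injective on $\operatorname{Ext}(H_1(\Gamma),A)$. Hence $c=\kappa_A$. ∎

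## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[AC] E. Arbarello and M. Cornalba, *Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves*, J. Algebraic Geom. 5 (1996), 705–749.

[BC] M. Bucher and C. Campagnolo, *Surface bundles over surfaces: new inequalities between signature, simplicial volume and Euler characteristic*, arXiv:1605.03226.

[FG] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FK] L. Funar and R. Kashaev, *Centrally extended mapping class groups from quantum Teichmüller theory*, Adv. Math. 252 (2014); arXiv:1003.5365.

[FS] L. Funar and V. Sergiescu, *Central extensions of the Ptolemy–Thompson group and quantized Teichmüller theory*, arXiv:0802.2996.

[Ge] S. Gervais, *Presentation and central extensions of mapping class groups*, Trans. Amer. Math. Soc. 348 (1996).

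[Ig] K. Igusa, *Combinatorial Miller–Morita–Mumford classes and Witten cycles*, Algebr. Geom. Topol. 4 (2004), 473–520.

[Ka1] R. Kashaev, *Quantization of Teichmüller spaces and the quantum dilogarithm*, Lett. Math. Phys. 43 (1998).

[Ka2] R. Kashaev, *The Liouville central charge in quantum Teichmüller theory*, Proc. Steklov Inst. Math. 226 (1999).

[Ki1] H. K. Kim, *The dilogarithmic central extension of the Ptolemy–Thompson group via the Kashaev quantization*, arXiv:1211.4300.

[Ki2] H. K. Kim, *Ratio coordinates for higher Teichmüller spaces*, Math. Z. 283 (2016); arXiv:1407.3074.

[Ko] M. Korkmaz, *Low-dimensional homology groups of mapping class groups: a survey*, Turkish J. Math. 26 (2002); arXiv:math/0307111.

[Ma] G. Massuyeau, *Canonical extensions of Morita homomorphisms to the Ptolemy groupoid*, arXiv:1006.0920.

[Mon] G. Mondello, *Combinatorial classes on $\overline{\mathcal M}_{g,n}$ are tautological*, Int. Math. Res. Not. (2004).

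[Mor] S. Morita, *Characteristic classes of surface bundles and bounded cohomology*, in *A Fête of Topology*, Academic Press, 1988.

[Pe] R. Penner, *The Poincaré dual of the Weil–Petersson Kähler two-form*, Comm. Anal. Geom. 1 (1993).

[Xu] B. Xu, *Central extension of mapping class group via Chekhov–Fock quantization*, arXiv:1410.5551.
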